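# Decays $B_s\to J/\psi+\eta$ and $B_s\to J/\psi+\eta'$ beyond leading order in flavor breaking and $1/N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing descriptions of $B_s\to J/\psi+\eta^{(\prime)}$ rely on hadronic models or on leading-order flavor relations. We derive the rates with all first-order corrections included, without assuming factorization. Two sum rules connect the four decays $B^0_{(s)}\to J/\psi+\eta^{(\prime)}$ to the pion and kaon modes, and neither contains a mixing angle or a form factor. The first is free of first-order $SU(3)$ breaking at $N_c=3$, whatever the gluonic content of the $\eta'$. The second holds through next-to-leading order in the combined quark-mass and $1/N_c$ expansion. At that order the ratio $R$ of the two $B_s$ rates follows from the corresponding $B^0$ ratio and meson masses, which gives $R=0.78\pm0.09\pm0.17$. Taking instead both measured ratios as input, we obtain $\mathcal B(B_s\to J/\psi\,\eta)=(4.32\pm0.33\pm0.26)\times10^{-4}$ and $\mathcal B(B_s\to J/\psi\,\eta')=(3.46\pm0.28\pm0.21)\times10^{-4}$. All four branching fractions agree with the LHCb data.

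## I. Introduction

Nonleptonic decays of heavy mesons cannot yet be computed directly from QCD. Final states with an $\eta$ or $\eta'$ are especially difficult, because flavor breaking, mixing and gluonic production act together. A model can describe these effects, but it cannot easily say how accurate its description is. It is therefore useful to know which statements follow from QCD in a systematic expansion.

The decays $B_s\to J/\psi+\eta^{(\prime)}$ were observed by Belle [1]. LHCb [2] has since measured
$$
R\equiv\frac{\mathcal B(B_s\to J/\psi\,\eta')}{\mathcal B(B_s\to J/\psi\,\eta)}=0.80\pm0.03,\qquad
R_d\equiv\frac{\mathcal B(B^0\to J/\psi\,\eta')}{\mathcal B(B^0\to J/\psi\,\eta)}=0.48\pm0.064 . \tag{1}
$$
At leading order the product $RR_d$, corrected for phase space, equals one [3]. The data violate this relation by about four standard deviations.

Dubnička, Dubničková, Ivanov and Liptaj [4] obtained $R\approx0.86$ in the covariant quark model. They fitted four size parameters to data that included both $B_s$ rates. The same fit gives $R_d=0.74$, which Eq. (1) now excludes. Other studies use flavor symmetry with factorizable corrections [5], form factors [6] or perturbative QCD with glueball mixing [7].

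The most recent analysis is the global fit of Klempt and Meyer [8]. It includes a gluonic state and a singlet amplitude, and it allows for $SU(3)$ breaking in the normalization through an assigned uncertainty. First-order breaking in the pion and kaon modes was treated in Refs. [9, 10]. Ref. [10] remarks that relations involving $\eta^{(\prime)}$ exist, but does not give them.

We use two standard tools, the spurion expansion [10, 11] and the combined expansion in quark masses and $1/N_c$ [12]. Singlet terms have been added to the amplitudes before [5, 8, 13]. Here we show that, with a suitable normalization, one such term accounts for the entire next-to-leading order. To our knowledge the resulting relations, Eqs. (14), (16) and (18), are new.

Sec. II defines the amplitudes, and Sec. III derives their flavor structure. Sec. IV gives the sum rules and the formula for $R$. Sec. V contains the comparison with experiment, and Sec. VI a summary.

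## II. Amplitudes and their normalization

Let $B_i=(\bar bq_i)$ decay through a transition $\bar b\to\bar q_j$, with $i,j\in\{d,s\}$. The light meson is described by a flavor matrix $P$, where $P_{ij}$ is its $q_i\bar q_j$ component. In particular
$$
\pi^0=\frac{\mathrm{diag}(1,-1,0)}{\sqrt2},\qquad
\eta_8=\frac{\mathrm{diag}(1,1,-2)}{\sqrt6},\qquad
\eta_0=\frac{\mathbb 1}{\sqrt3}.
$$
The matrix element is proportional to $\epsilon^*_{J/\psi}\cdot p_B$, so each decay has one invariant amplitude $A$. We normalize it by
$$
\Gamma(B_i\to J/\psi\,P)=|\mathbf q_P|^3\,|A_{ij}(P)|^2 , \tag{2}
$$
where $\mathbf q_P$ is the momentum in the $B$ rest frame. Rates are CP averaged, and the $J/\psi$ is omitted from the arguments of $A$.

The weak Hamiltonian contains two light-flavor structures. The charm current-current operators and the QCD penguins are triplets. The up-quark current-current operators have the structure $\bar b\to\bar q_ju\bar u$. Electroweak penguins are a combination of the two, since $\sum_{q=u,d,s}e_q\bar qq=\bar uu-\frac13\sum\bar qq$.

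From the pion and kaon modes we form
$$
n_d=-\sqrt2\,A(B^0\to\pi^0),\qquad
n_s=\frac{A(B^0\to K^0)\,A(B_s\to\bar K^0)}{n_d}, \tag{3}
$$
and for $P=\eta,\eta'$ we define
$$
u_P=\frac{A(B^0\to P)}{n_d},\qquad v_P=\frac{A(B_s\to P)}{n_s}. \tag{4}
$$
The leading CKM factors cancel in these ratios. The moduli
$$
U=|u_\eta|,\qquad U'=|u_{\eta'}|,\qquad V=|v_\eta|,\qquad V'=|v_{\eta'}|
$$
are obtained from measured rates through Eq. (2).

## III. Flavor breaking, singlet amplitude and mixing

### A. First order in flavor breaking at $N_c=3$

We expand about the $SU(3)$-symmetric point with the physical average quark mass. There the $\eta$ belongs to the octet, and the $\eta'$ is a singlet of arbitrary internal structure.

Let $\varepsilon$ denote the size of $SU(3)$ breaking. As in Ref. [10], we also count the relative $V_{ub}$ amplitude in $b\to d$ transitions as $O(\varepsilon)$. Electroweak penguins and isospin breaking are kept to first order as well.

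For an octet meson the symmetric amplitude is proportional to $P_{ij}$. Because $\mathrm{Tr}P=0$, one insertion of the spurion $\mathrm{diag}(0,0,1)$ gives exactly three new contractions,
$$
\delta_{is}P_{ij},\qquad \delta_{js}P_{ij},\qquad \delta_{ij}P_{ss}.
$$
The operators $\bar b\to\bar q_ju\bar u$ and the isospin spurion $\mathrm{diag}(1,0,0)$ give $P_{ij}$ and $\delta_{ij}P_{uu}$. Their other contractions contain $\delta_{iu}$ or $\delta_{ju}$, which vanish for neutral $B$ mesons.

Collecting in $a_j$ all coefficients of $P_{ij}$ that depend only on $j$, we have
$$
A_{ij}(P)=a_j\left[(1+e\,\delta_{is})P_{ij}+\delta_{ij}\left(\beta P_{ss}+\kappa_jP_{uu}\right)+O(\varepsilon^2)\right]. \tag{5}
$$
The coefficients $e,\beta,\kappa_j$ are complex and of first order. Equation (5) applies to the physical on-shell amplitudes, so it includes the effects of mass shifts. First-order mixing of the $\eta$ with any singlet state is contained in $\beta$.

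For the $\eta'$ the only symmetric contraction is $\delta_{ij}$. Hence
$$
A_{ij}(\eta')=a_j\,\delta_{ij}\left[\rho/\sqrt3+O(\varepsilon)\right], \tag{6}
$$
where $\rho$ is an arbitrary complex number.

### B. Next-to-leading order in quark masses and $1/N_c$

More can be said with the counting [12]
$$
\mathcal M\sim p^2\sim1/N_c\sim\delta ,
$$
where $\mathcal M$ is the light-quark mass matrix and $p$ is the momentum of $P$. The mixing angle is then of order one and is not expanded. The large meson energy is not expanded either, since at fixed $m_B$ and $m_{J/\psi}$ the invariant vertex depends on $p$ only through $p^2$.

In this expansion we assume isospin symmetry and keep only the triplet part of the Hamiltonian, so that $\kappa_j=0$. This is the usual approximation. In the omitted weak amplitudes the $c\bar c$ pair must be created entirely by gluons or a photon. Triplet penguins are kept, with their $V_{ub}$ part counted as $O(\delta)$.

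Each additional flavor trace requires an additional quark loop and costs a factor $1/N_c$. Chiral logarithms scale as $m_P^2/(4\pi f_\pi)^2$, also for energetic mesons [14], and are therefore $O(\delta^2)$. Heavier states, including glueballs, are integrated out.

Through relative order $\delta$, the most general vertex for the nonet field $\phi$ is then
$$
a_j\left[\phi_{ij}+c_1(\mathcal M\phi)_{ij}+c_2(\phi\mathcal M)_{ij}+c_3\,p^2\phi_{ij}+c_4\,\delta_{ij}\mathrm{Tr}\phi\right], \tag{7}
$$
with $c_4=O(1/N_c)$. To the same accuracy the kinetic term is
$$
\tfrac12p^2\left\{\mathrm{Tr}\left[\phi\,(1+k_1\mathcal M+k_2p^2)\,\phi\right]+k_3(\mathrm{Tr}\phi)^2\right\},\qquad k_3=O(1/N_c).
$$
The leading mass term is $-b\,\mathrm{Tr}(\mathcal M\phi^2)-\frac h2(\mathrm{Tr}\phi)^2$, where $h=O(1/N_c)$ comes from the anomaly. We reduce these expressions in three steps.

First, the substitution $\phi\to\phi-\frac12k_2p^2\phi$ removes $k_2$. Acting on the mass term, it shifts $k_1$ and $k_3$. These are then removed by
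$$
\phi\to\phi-\tfrac14k_1\{\mathcal M,\phi\}-\tfrac12k_3\,\mathbb 1\,\mathrm{Tr}\phi .
$$
Both substitutions preserve the form of Eq. (7).

Second, the kinetic term is now canonical and the isoscalar mass matrix is real and symmetric. One rotation diagonalizes it,
$$
\eta=\cos\theta\,\eta_8-\sin\theta\,\eta_0,\qquad \eta'=\sin\theta\,\eta_8+\cos\theta\,\eta_0 . \tag{8}
$$

Third, a mass eigenstate satisfies
$$
m_P^2P=b\{\mathcal M,P\}+h\,\mathbb 1\,\mathrm{Tr}P+O(\delta^2).
$$
On shell, the $c_3$ term therefore only shifts $c_1$, $c_2$ and $c_4$.

Absorbing the $c_2$ term in $a_j$, we arrive at
$$
A_{ij}(P)=a_j\left[(1+e\,\delta_{is})P_{ij}+\sigma\,\delta_{ij}\mathrm{Tr}P+O(\delta^2)\right],\qquad \sigma=c_4+h\,c_3 . \tag{9}
$$
Thus gluonic production, glueball mixing and the dependence of the vertex on the meson mass all enter the singlet term through one number, $\sigma=O(\delta)$.

### C. The mixing angle

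The same expansion determines $\theta$. Use the basis $\eta_q=(u\bar u+d\bar d)/\sqrt2$, $\eta_s=s\bar s$, in which the mixing angle is $\varphi=\theta+\arctan\sqrt2$. The annihilation terms allowed at this order are $(\mathrm{Tr}\phi)^2$ and $\mathrm{Tr}\phi\,\mathrm{Tr}(\mathcal M\phi)$, so
$$
M^2=\begin{pmatrix}m_\pi^2&0\\0&m_{ss}^2\end{pmatrix}
+h\begin{pmatrix}2&\sqrt2(1+w)\\ \sqrt2(1+w)&1+2w\end{pmatrix},\qquad w=O(\delta). \tag{10}
$$
Here $m_{ss}=0.6885(22)$ GeV is the mass of the $s\bar s$ pseudoscalar without annihilation, known from lattice QCD [15].

The second matrix has determinant $-2w^2$, which is of second order. We therefore impose $\det[M^2-\mathrm{diag}(m_\pi^2,m_{ss}^2)]=0$. With $D=m_{\eta'}^2-m_\eta^2$ one has
$$
M^2_{qq}=m_\eta^2+D\sin^2\varphi,\qquad M^2_{ss}=m_{\eta'}^2-D\sin^2\varphi,\qquad \det M^2=m_\eta^2m_{\eta'}^2 .
$$
The condition then gives the known formula of Feldmann, Kroll and Stech [16],
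$$
\sin^2\varphi=\frac{(m_\eta^2-m_\pi^2)(m_{\eta'}^2-m_{ss}^2)}{(m_{\eta'}^2-m_\eta^2)(m_{ss}^2-m_\pi^2)}=0.444,\qquad \theta=-12.9^\circ\pm1.5^\circ . \tag{11}
$$
One also finds $h=0.28\ \mathrm{GeV}^2$ and $w=-0.22$. The quoted error is the effect of shifting $m_{ss}^2$ by the neglected term $hw^2$.

## IV. Decays $B_s\to J/\psi+\eta$ and $B_s\to J/\psi+\eta'$

### A. A sum rule at $N_c=3$

Equation (5) gives, to first order,
$$
\begin{aligned}
A(B^0\to K^0)&=a_s, & A(B_s\to\bar K^0)&=a_d(1+e),\\
A(B^0\to\pi^0)&=-\frac{a_d}{\sqrt2}(1-\kappa_d), & A(B_s\to\pi^0)&=\frac{a_s}{\sqrt2}\,\kappa_s,\\
A(B^0\to\eta)&=\frac{a_d}{\sqrt6}(1-2\beta+\kappa_d),\quad & A(B_s\to\eta)&=-\frac{a_s}{\sqrt6}(2+2e+2\beta-\kappa_s).
\end{aligned} \tag{12}
$$
Hence $n_d=a_d(1-\kappa_d)$ and $n_s=a_s(1+e+\kappa_d)$, so that
$$
u_\eta=\frac{1-2\beta+2\kappa_d}{\sqrt6},\qquad
v_\eta=-\frac{2+2\beta-2\kappa_d-\kappa_s}{\sqrt6}. \tag{13}
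$$
Since $|1+z|=1+\mathrm{Re}\,z+O(|z|^2)$, both $\beta$ and $\kappa_d$ cancel in
$$
U+V=\frac{3-\mathrm{Re}\,\kappa_s}{\sqrt6}+O(\varepsilon^2).
$$
Equation (6) gives $|U'-V'|\le|u_{\eta'}-v_{\eta'}|=O(\varepsilon)$. We obtain the first sum rule,
$$
\boxed{S_1\equiv(U+V)^2+(U'-V')^2=\tfrac32-\mathrm{Re}\,\kappa_s+O(\varepsilon^2).} \tag{14}
$$
The same steps apply to the CP-conjugate decays. The relation is linear in the first-order corrections, so it also holds for CP-averaged rates, with $\mathrm{Re}\,\kappa_s$ averaged.

The derivation uses neither the OZI rule nor any assumption about the structure of the $\eta'$. The only remaining first-order term is $\kappa_s$, the amplitude of $B_s\to J/\psi\,\pi^0$. It is proportional either to $|V_{ub}V_{us}/V_{cb}V_{cs}|\approx0.02$ or to isospin violation, and we drop it numerically. The term $(U'-V')^2$ is formally of second order here. We keep it because it makes Eq. (14) valid for large mixing as well, as shown below.

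Flavor symmetry gives nothing further for these seven rates. The six quantities $|a_d|$, $|a_s|$, $\mathrm{Re}\,e$, $\mathrm{Re}\,\beta$, $|\rho|$ and the coefficient of $\delta_{is}$ in Eq. (6) vary independently, so there is only one relation at first order. At second order the contraction $\delta_{is}\delta_{js}P_{ij}$ changes $B_s\to J/\psi\,\eta$ alone, so no relation survives.

### B. The four rates at next-to-leading order

Equation (9) gives $n_d=a_d$ and $n_s=a_s(1+e)$. Up to $O(\delta^2)$,
$$
u_P=P_{dd}+\sigma\,\mathrm{Tr}P,\qquad v_P=P_{ss}+\sigma\,\mathrm{Tr}P .
$$
Inserting Eq. (8) and writing $\rho=1+3\sigma$, we find
$$
\begin{aligned}
u_\eta&=\frac{\cos\theta-\sqrt2\rho\sin\theta}{\sqrt6}, & u_{\eta'}&=\frac{\sin\theta+\sqrt2\rho\cos\theta}{\sqrt6},\\
v_\eta&=-\frac{\sqrt2\cos\theta+\rho\sin\theta}{\sqrt3},\quad & v_{\eta'}&=\frac{\rho\cos\theta-\sqrt2\sin\theta}{\sqrt3}.
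\end{aligned} \tag{15}
$$
For any $\theta$ and any complex $\rho$,
$$
U^2+U'^2=\frac{1+2|\rho|^2}{6},\qquad V^2+V'^2=\frac{2+|\rho|^2}{3}.
$$
Their difference is the second sum rule,
$$
\boxed{S_2\equiv V^2+V'^2-U^2-U'^2=\tfrac12+O(\delta^2).} \tag{16}
$$

For $0<\varphi<90^\circ$ the leading values of $u_\eta$, $u_{\eta'}$, $-v_\eta$ and $v_{\eta'}$ are positive. Thus $\mathrm{Im}\,\rho$ affects the moduli only at $O(\delta^2)$, and we take $\rho$ real from now on. Equation (15) then gives
$$
U+V=\sqrt{3/2}\,\cos\theta,\qquad U'-V'=\sqrt{3/2}\,\sin\theta .
$$
This confirms $S_1=\frac32+O(\delta^2)$ to all orders in $\theta$.

To obtain $R$, define two angles by
$$
\cot^2\alpha_s=\frac{V'^2}{V^2}=\frac{R}{\Phi_s},\qquad
\tan^2\alpha_d=\frac{U'^2}{U^2}=\frac{R_d}{\Phi_d}. \tag{17}
$$
Here $\Phi=|\mathbf q_{\eta'}|^3/|\mathbf q_\eta|^3$, with $\Phi_s=0.805$ and $\Phi_d=0.789$. By the angle-addition formulas, Eq. (15) implies
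$$
\tan(\alpha_s-\theta)=\sqrt2/\rho,\qquad \tan(\alpha_d-\theta)=\sqrt2\,\rho .
$$
Eliminating $\rho$ gives
$$
\boxed{R=\Phi_s\cot^2\!\left[\theta+\arctan\frac{2}{\tan(\alpha_d-\theta)}\right]+O(\delta^2).} \tag{18}
$$
For $\rho=1$ this reduces to the relation $\alpha_s=\alpha_d$ of Ref. [3]. Eliminating $\theta$ instead gives
$$
\frac1\rho-\rho=\frac{3}{\sqrt2}\tan(\alpha_s-\alpha_d). \tag{19}
$$

The widths are
$$
\begin{aligned}
\Gamma(B_s\to J/\psi\,\eta)&=|n_s|^2\,|\mathbf q_\eta|^3\,\frac{2+\rho^2}{3}\,\sin^2\alpha_s ,\\
\Gamma(B^0\to J/\psi\,\eta)&=|n_d|^2\,|\mathbf q_\eta|^3\,\frac{1+2\rho^2}{6}\,\cos^2\alpha_d .
\end{aligned} \tag{20}
$$
The $\eta'$ widths follow on multiplying by $R$ and $R_d$, respectively.

## V. Results and discussion

All numbers below come from substituting the inputs of Appendix A into the closed formulas above.

**Tests of the sum rules.** The LHCb branching fractions [2], normalized as in Eq. (3), give
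$$
S_1=1.67\pm0.15,\qquad S_2=0.48\pm0.13 .
$$
These agree with $3/2$ and $1/2$.

Charm decays provide an independent and sharper test. The derivations apply to any flavor-triplet transition between a heavy meson and a light pseudoscalar. They therefore hold for the semileptonic form factors $f_+(q^2)$ at fixed $q^2$, with $n_d=f_+^{D\pi}$ and $n_s=f_+^{DK}f_+^{D_sK}/f_+^{D\pi}$. At $q^2=0$, BESIII data [17] and lattice results [18] give
$$
S_1=1.47\pm0.06,\qquad S_2=0.43\pm0.07 .
$$
The $SU(3)$-limit normalization $n_s=n_d$ would give $1.85$ and $0.80$. The first-order effects that cancel in the sum rules are thus substantial.

The charm value of $S_1$ tests the normalization $|n_s|^2$ to about 6%. We assign this truncation uncertainty to each predicted rate and to $R$. It is an estimate, not a bound.

**Branching fractions.** We evaluate the formulas in two ways.

In column A of Table I, $\theta$ comes from Eq. (11) and $\rho=0.87$ comes from $R_d$. No information on $B_s\to J/\psi\,\eta^{(\prime)}$ is used. Equation (18) gives
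$$
R=0.78\pm0.09\pm0.17 . \tag{21}
$$

In column B we use both measured ratios and no external mixing angle. They give $\alpha_s=45.1^\circ\pm0.5^\circ$ and $\alpha_d=37.9^\circ\pm1.9^\circ$. From Eq. (19), with experimental errors only,
$$
\rho=0.876\pm0.031,\qquad \theta=-13.1^\circ\pm0.9^\circ . \tag{22}
$$
This angle agrees with the value obtained from the masses. Neither column uses an absolute $\eta$ or $\eta'$ rate.

**Table I.** Branching fractions and their ratios. In columns A and B the first error is experimental and the second is the truncation estimate. In column A the latter includes the error of $\theta$. The last two columns are fits that include the absolute $B_s$ rates.

| Observable | A | B | LHCb [2] | Ref. [4] | Ref. [8] |
|---|---|---|---|---|---|
| $10^4\,\mathcal B(B_s\to J/\psi\,\eta)$ | $4.36\pm0.33\pm0.41$ | $4.32\pm0.33\pm0.26$ | $4.58\pm0.34$ | 4.67 | 4.31 |
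| $10^4\,\mathcal B(B_s\to J/\psi\,\eta')$ | $3.40\pm0.41\pm0.50$ | $3.46\pm0.28\pm0.21$ | $3.76\pm0.31$ | 4.04 | 3.68 |
| $10^6\,\mathcal B(B^0\to J/\psi\,\eta)$ | $8.6\pm0.3\pm0.8$ | $8.65\pm0.22\pm0.52$ | $9.92\pm1.01$ | 16.5 | 8.9 |
| $10^6\,\mathcal B(B^0\to J/\psi\,\eta')$ | $4.1\pm0.7\pm0.4$ | $4.15\pm0.53\pm0.25$ | $5.06\pm0.62$ | 12.2 | 3.7 |
| $R$ | $0.78\pm0.09\pm0.17$ | input | $0.80\pm0.03$ | 0.86 | 0.85 |
| $R_d$ | input | input | $0.48\pm0.06$ | 0.74 | 0.42 |

Every prediction lies within about 1.1 combined standard deviations of the LHCb value. The measured ratios and absolute rates share data, so these comparisons are correlated.

The covariant quark model [4] exceeds the two measured $B^0$ rates by factors of 1.7 and 2.4. With the measured normalization its four rates give $S_2<0.1$, in conflict with Eq. (16). Our central values are close to the fit of Ref. [8]. The difference is that here they are predictions, and all first-order corrections are included. In particular the spectator-quark correction is measured, $\mathrm{Re}\,e=-0.02\pm0.04$.

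**Origin of the $\eta'$ suppression.** Ref. [4] attributed the reduction of $R$ below $\Phi_s\cot^2\varphi$ to a form-factor ratio whose square is $0.83$. Equation (22) fixes the corresponding factor as $\cot^2\alpha_s/\cot^2\varphi=0.78\pm0.05$.

LHCb expresses the same effect through a gluonic angle, $\cos^2\phi_G=\tan\alpha_d\cot\alpha_s$, and finds $\phi_G\approx28^\circ$. Refs. [2, 8] note that gluonic production can imitate such an admixture. Equation (9) shows that this degeneracy is exact at next-to-leading order, even when the absolute rates are used.

It also exposes a third contribution. The measured $\sigma=-0.041\pm0.010$ is reproduced with $c_4=0$ by a slope $c_3\approx-0.15\ \mathrm{GeV}^{-2}$ of the ordinary quark-connected vertex. At this order, therefore, the $B\to J/\psi\,P$ rates cannot establish a glueball component of the $\eta'$.

**Limitations.** We have not computed $\sigma$ from first principles, so one measured ratio is needed. Equation (21) is also much less precise than the measurement, because Eq. (18) changes by 13% per degree in $\theta$. For example, the lattice value $\varphi=39.3(2.0)^\circ$ [19] is compatible with Eq. (11), but it would raise the central value of $R$ to about 1.1. Column B and the two sum rules need no external angle and do not have this sensitivity.

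## VI. Summary

We have derived the amplitudes of $B^0_{(s)}\to J/\psi+\eta^{(\prime)}$ through first order in flavor breaking and $1/N_c$, without a hadronic model. The sum rule (14) holds at $N_c=3$ for any singlet amplitude, and it is the only relation that flavor symmetry imposes on the seven rates at first order. The $1/N_c$ expansion adds the sum rule (16) and the formula (18) for $R$.

With the pion and kaon modes as normalization, the two measured ratios determine both $B_s$ branching fractions to about 10%. They also reproduce the two $B^0$ rates, which the covariant quark model overestimates. The largest experimental uncertainty in these $B_s$ predictions comes from $\mathcal B(B_s\to J/\psi K_S)$.

## Appendix A: Inputs and formulas

### 1. Kinematics and normalization

Masses and lifetimes are from Ref. [20]. The values of $|\mathbf q|^3$ in $\mathrm{GeV}^3$ are:

| | $\pi$ | $K$ | $\eta$ | $\eta'$ |
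|---|---|---|---|---|
| $B^+$ | 5.156 | 4.772 | | |
| $B^0$ | 5.160 | 4.767 | 4.679 | 3.694 |
| $B_s$ | | 5.299 | 5.208 | 4.192 |

We use $\tau_{B^+}=1.638$ ps and $\tau_{B^0}=1.517$ ps. Measured $B_s$ branching fractions are time integrated [21]. Since $J/\psi\,\eta^{(\prime)}$ is CP even and $J/\psi K_S$ is CP odd,
$$
\Gamma(B_s\to J/\psi\,\eta^{(\prime)})=\frac{\mathcal B}{\tau_L},\qquad
\Gamma(B_s\to J/\psi\bar K^0)=\frac{2\,\mathcal B(B_s\to J/\psi K_S)}{\tau_H},
$$
with $\tau_L=1.429$ ps and $\tau_H=1.622$ ps. The corrections are quadratic in the CP-violating quantities.

The neutral-mode inputs are [20]
$$
\begin{aligned}
\mathcal B(B^0\to J/\psi\pi^0)&=1.73(9)\times10^{-5},\\
\mathcal B(B^0\to J/\psi K^0)&=8.91(21)\times10^{-4},\\
\mathcal B(B_s\to J/\psi K_S)&=1.92(14)\times10^{-5}.
\end{aligned}
$$
In units of $\mathrm{ps^{-1}GeV^{-3}}$ they give $|n_d|^2=4.42(23)\times10^{-6}$ and $|n_s|^2=1.245(116)\times10^{-4}$. The LHCb rates then correspond to
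$$
(U,U',V,V')=(0.562,\ 0.452,\ 0.703,\ 0.710).
$$
For the errors of $S_{1,2}$ we treat the LHCb normalization uncertainty as fully correlated among the four modes and all other errors as independent.

Under the assumptions of Sec. III B, isospin lets us replace the two $B^0$ normalization modes by the more precise $B^+$ modes. Table I uses $\mathcal B(B^+\to J/\psi\pi^+)=3.92(8)\times10^{-5}$ [20] and $\mathcal B(B^+\to J/\psi\pi^+)/\mathcal B(B^+\to J/\psi K^+)=0.03846(25)$ [22]. These give
$$
|n_d|^2=4.64(10)\times10^{-6},\qquad |n_s|^2=1.255(92)\times10^{-4},
$$
consistent with the neutral values.

### 2. Error propagation

Linearizing Eqs. (19) and (20) gives
$$
\begin{aligned}
d\ln V^2&=1.40\,d\alpha_s+0.59\,d\alpha_d, & d\ln V'^2&=-2.60\,d\alpha_s+0.59\,d\alpha_d,\\
d\ln U^2&=-1.29\,d\alpha_s-0.27\,d\alpha_d,\quad & d\ln U'^2&=-1.29\,d\alpha_s+3.86\,d\alpha_d .
\end{aligned}
$$
The experimental errors of $\alpha_s$ and $\alpha_d$ are $0.0094$ and $0.032$ rad. For column A one substitutes $d\alpha_s=-0.91\,d\alpha_d+1.91\,d\theta$ and uses $d\ln R=-4.0\,d\alpha_s$.

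### 3. Charm form factors

BESIII [17] gives $f_+(0)|V_{cd}|=0.078(2)(1)$ for $D^+\to\eta$ and $0.0592(57)$ for $D^+\to\eta'$. It gives $f_+(0)|V_{cs}|=0.452(10)$ for $D_s\to\eta$ and $0.525(26)$ for $D_s\to\eta'$.

The lattice values [18] are $f_+^{D\pi}(0)=0.6300(51)$, $f_+^{DK}(0)=0.7452(31)$ and $f_+^{D_sK}(0)=0.6307(20)$. With $|V_{cd}|=0.2249$ and $|V_{cs}|=0.9735$ one finds
$$
(U,U',V,V')=(0.551,\ 0.418,\ 0.622,\ 0.723).
$$
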